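\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist{itemsep=0mm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\implicit}{\textsf{implicit}}
\newcommand{\Arr}{\mathcal{A}}

\title{Implicit Planar Point Location in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

A sorted array is the classical implicit data structure. It stores only its $n$ keys, and it locates a query among them in $O(\lg n)$ time.\footnote{Throughout, $\lg$ is the binary logarithm.} The corresponding problem in the plane is point location, for which $O(\lg n)$ time has been available since the 1980s with $O(n)$ extra words. When only a permutation of the vertices may be stored, the best bound we know of is $O(\lg^2 n)$, due to Bose, Chen, He, Maheshwari and Morin [TALG, 2012].

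We close this gap. The vertices of any plane straight-line graph can be ordered so that the edges directly above and below a query point are found in $O(\lg n)$ worst-case time using $O(\lg n)$ extra bits. Both the edge set and the search structure are encoded in the order. For a triangulation, the query returns the three corners of the triangle containing the point. We obtain the same bounds for \emph{vertical ray shooting} among segments, and for \emph{extreme point queries} on an arbitrary point set in three dimensions. For the latter problem, Chan and Chen [SODA, 2008] obtained $O(\lg^{1.71} n)$ time when the points lie on a convex surface of constant complexity.

Our starting point is the idea behind the in-place graph algorithms of Chakraborty, Mukherjee, Raman and Satti: the pointers of a search can be replaced by moving a few input elements to known positions and encoding a few bits in the order of the others. We show that this can be done without asymptotic slowdown for every search tree that shares its elements sparsely. We then build such a tree for point location, using a hierarchy of polygons of constant size whose boundaries cross each input segment at most once.

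\tableofcontents
\newpage

\section{Introduction}
A geometric search structure often takes several times the space of the coordinates it indexes. Two models have been used to study how much of this space is needed.
\begin{itemize}
\item A \emph{succinct geometric index}~\cite{BCHMM} stores the input in a suitable order, together with $o(n)$ further bits that can be read a word at a time.
\item An \emph{implicit}, or \emph{in-place}, data structure~\cite{Munro,BCC} stores the input in a suitable order, together with only $O(\lg n)$ further bits.
\end{itemize}
An implicit structure can simulate extra bits, because the relative order of two distinct elements encodes one bit~\cite{Munro}. However, a pointer stored in this way takes $\Theta(\lg n)$ comparisons to read, so a search that follows $\lg n$ pointers takes $\Theta(\lg^2 n)$ time. Binary search needs no pointers, since each key belongs to one node of a complete tree. In the plane, a long edge or a vertex of high degree is needed in many parts of the search, and it can be stored in only one place. The question is whether this sharing must cost query time.

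\subsection{Previous work in space efficient point location}
Kirkpatrick~\cite{Kirk}, Edelsbrunner et al.~\cite{EGS}, and Sarnak and Tarjan~\cite{ST} gave point location structures with $O(\lg n)$ query time and $O(n)$ words. Denny and Sohler~\cite{DS} showed that a large enough triangulation can be encoded in the order of its vertices and decoded as a whole in linear time. Bose et al.~\cite{BCHMM} obtained $O(\lg n)$ query time with an index of $o(n)$ bits, for point location and for vertical ray shooting. They also gave the first implicit point location structures, with $O(\lg^2 n)$ query time. We know of no later improvement for arbitrary triangulations or subdivisions.

Voronoi diagrams, stored as a permutation of their sites, were considered earlier. Br\"onnimann et al.~\cite{BCC} obtained $O(\lg^2 n)$ query time. Chan and Chen~\cite{CC} reduced this to $O(\lg^{1.71} n)$ by a recursion on planar separators. Their method also answers extreme point queries for points in $\mathbb{R}^3$ on the boundary of a convex set of constant complexity.

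For graphs, Chakraborty et al.~\cite{CMRS} showed that permuting adjacency lists is enough to run depth-first and breadth-first search with $O(\lg n)$ extra bits. They represent a tree edge by moving a neighbor to the front of a list, encode a color in the order of two or three neighbors, and recover other information by walking through the tree. We apply this way of representing a search to geometric data.

\subsection{Implicit model for geometric searching}
The input consists of $n$ distinct \emph{objects}, which are points or segments. They occupy an array of exactly $n$ cells. Preprocessing may permute the cells and keep $O(\lg n)$ \emph{global bits}, including the value of $n$. It may not alter an object, so nothing can be hidden in the coordinates.

A query only reads the array. It has $O(1)$ words of $O(\lg n)$ bits, with the usual word RAM operations. It examines coordinates only by evaluating the sign of a polynomial of constant degree on $O(1)$ objects and the query, at unit cost. In particular, it can compare two objects lexicographically. The space bound applies to the stored structure and to the queries. Our preprocessing is deterministic, takes polynomial time, and uses ordinary working memory.

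\subsection{Definitions, known results and notations}\label{sec:defs}
A \emph{plane graph} has distinct points as vertices and straight segments as edges. Edges meet only at common endpoints, and no vertex lies in the interior of an edge. The graph need not be connected. We use the standard symbolic shear~\cite[Chapter~6]{BCKO}, so that ``left to right'' means lexicographic order and no two distinct points are vertically aligned. To \emph{locate} a point $q$ means to report the vertex or edge containing $q$, if there is one, and otherwise the edges directly above and below $q$, where these exist.

A \emph{cluster} of a rooted tree is a connected set of nodes. Its \emph{top node} is the one closest to the root. Let $c$ be a positive integer constant. A \emph{sparse search tree} for a query problem on $n$ objects is a rooted binary tree $T$ with at most $cn$ nodes and the following properties.
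\begin{enumerate}
\item[(T1)] Every query has a \emph{target} leaf. Every node $u$ has a list of at most $c$ objects and a label of $c$ bits. From these and the global bits, one can decide in $O(1)$ time whether the target is in the subtree of $u$.
\item[(T2)] Every object has a \emph{home} node, and each node is the home of at most $c$ objects. A cluster $C$ \emph{uses} a cluster $A$ if some node of $C$ lists an object whose home is in $A$. For every partition of $T$ into $k$ clusters, there are at most $ck$ pairs $(C,A)$ such that $C$ uses $A$.
\item[(T3)] Every set $U$ of objects has an \emph{advice} string of at most $c|U|$ bits. If $U$ contains the objects listed at the target, the query can be answered from the unordered set $U$ and its advice, in time and number of words bounded by a function of $|U|$.
\end{enumerate}
The tree may have linear depth, and an object may be listed at any number of nodes.

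We need two known results.

\begin{lemma}[Gabber and Galil~\cite{GG}]\label{lem:gg}
For $X\subseteq\mathbb{Z}_\mu^2$, let $\Gamma(X)$ be the union of the images of $X$ under the five maps that send $(x,y)$ to
\[
(x,y),\quad (x,x+y),\quad (x,x+y+1),\quad (x+y,y),\quad (x+y+1,y).
\]
There is an absolute constant $\delta>0$ such that $|\Gamma(X)|\ge(1+\delta)|X|$ for all $\mu$ and all $X$ with $|X|\le\mu^2/2$.
\end{lemma}

\begin{lemma}[Ajtai et al.~\cite{ACNS}]\label{lem:acns}
The number of plane graphs on a fixed set of $s$ points is $2^{O(s)}$.
\end{lemma}

Collinear points are allowed in Lemma~\ref{lem:acns}, since every plane graph on the set stays plane under a small enough perturbation.

\subsection{Our Results}
\paragraph{Point location.} Our main result is the following, proved in Section~\ref{sec:location}.

\begin{theorem}\label{thm:location}
Let $G$ be a plane graph on $n$ vertices, with $O(1)$ bits attached to each edge. In the \implicit\ model, with the vertices of $G$ as the only objects, we can perform each of the following in $O(\lg n)$ worst-case time:
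\begin{enumerate}
\item[$(a)$] locate a query point, reporting each edge by its endpoints and attached bits;
\item[$(b)$] if $G$ is a triangulation, report the corners of the triangle whose interior contains the query point, if there is one;
\item[$(c)$] if $G$ is the boundary of a polygon, possibly with holes, decide whether the polygon contains the query point.
\end{enumerate}
\end{theorem}

The same section treats the case in which each cell holds a whole segment.

\begin{theorem}\label{thm:segments}
Let the objects be $n$ segments that meet only at common endpoints. In the \implicit\ model, we can locate a query point among them in $O(\lg n)$ worst-case time.
\end{theorem}

\paragraph{Extreme points.} In Section~\ref{sec:extreme} we search a subdivision whose objects correspond to faces.

\begin{theorem}\label{thm:extreme}
Let the objects be any $n$ points in $\mathbb{R}^3$. In the \implicit\ model, given a vector $d\neq0$, we can report a point $p$ maximizing $d\cdot p$ in $O(\lg n)$ worst-case time.
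\end{theorem}

Point location and extreme point queries can have $\Omega(n)$ different answers, and a sign test has three outcomes. Hence these query times are optimal in the model.

\paragraph{A general simulation.} All three theorems rest on the following, proved in Section~\ref{sec:simulation}.

\begin{theorem}\label{thm:simulation}
A problem with a sparse search tree can be solved in the \implicit\ model with $O(\lg n)$ worst-case query time. Given the tree and a way to compute advice, the order of the objects can be found in polynomial time.
\end{theorem}

\subsection{Techniques}
Like Sarnak and Tarjan~\cite{ST}, we view point location as a search in the history of a sweep line. We cut this history recursively, and never cross a segment that has been crossed before. Treating segments attached to a cell boundary differently from the others is familiar from binary space partitions~\cite{PY}. For general segments, however, straight cuts cannot give a partition of linear size~\cite{Toth}. Our cuts bend up to twice. A centroid argument in the style of Chazelle's polygon cutting theorem~\cite{Chazelle} keeps every region at no more than $20$ corners. Planarity then gives property (T2).

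To store the tree, we contract it in $O(\lg n)$ rounds as in Frederickson's topology trees~\cite{Fred}, except that a cluster waits while it shares objects with too many others. Restricting attention to low degrees goes back to Kirkpatrick~\cite{Kirk}, and parallel contractions of bounded degree also occur in the study of twin-width~\cite{TW}. Each object is stored at the highest level that needs it, as in a priority search tree~\cite{McC}. Following~\cite{CMRS}, a cluster thus has a few objects at known positions and a few bits encoded by order. Finally, we place the clusters in expander graphs, so that the address of a child follows from that of its parent and $O(1)$ bits. This is a simple form of the embedding of trees in expanders~\cite{FP}. A query reads $O(1)$ bits per level, and only $O(1)$ full pointers at the end.

\subsection{Consequences of our results}
\begin{itemize}
\item In a subdivision whose bounded faces are strictly convex, we can report a canonical name for the bounded face containing $q$. Join the leftmost and rightmost vertices of each such face, unless they are already adjacent. Use the attached bits to record which edges play this role, and for the face on which side. One of the two edges returned by Theorem~\ref{thm:location}(a) then identifies the face.

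\item Power diagrams can be searched in $O(\lg n)$ time from a permutation of their weighted sites. Indeed, minimizing $\|q-p\|^2-w_p$ is the same as maximizing $(2q,-1)\cdot(p,\|p\|^2-w_p)$, so Theorem~\ref{thm:extreme} applies. With zero weights, a single order serves both nearest and farthest neighbor queries.

\item Given $n$ nonvertical planes in $\mathbb{R}^3$, one order of the planes lets us find the lowest and the highest plane over $(x,y)$ in $O(\lg n)$ time. Apply Theorem~\ref{thm:extreme} to their coefficient vectors with $d=\pm(x,y,1)$.
\end{itemize}

\section{Sparse search trees for sweeps}\label{sec:sweeps}
A \emph{sweep} on $m$ \emph{items} is a sequence of lists $L_0,L_1,\dots,L_{2m}$, each read from bottom to top, with $L_{2m}=L_0$. The $j$th \emph{update} turns $L_{j-1}$ into $L_j$ by inserting or deleting one item. Every item is inserted once and deleted once. The items of $L_0$ are deleted first and inserted later, and we say that they \emph{wrap}. Wrapping is needed only for Theorem~\ref{thm:extreme}. The \emph{neighbors} of an item are the at most four items next to it just after its insertion or just before its deletion.

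A query problem on $n$ objects is a \emph{sweep problem} if there is a sweep on $m=O(n)$ items with the following properties.
\begin{enumerate}
\item[(S1)] The objects are identified with distinct items, and there may be further items. Each item $s$ has a \emph{description} consisting of $O(1)$ bits and some objects, each of which is $s$ or a neighbor of $s$.
\item[(S2)] A query determines an index $t$ and a gap in $L_t$, possibly at an end of the list. From the description of $s$ and the global bits, one can decide in $O(1)$ time whether the insertion of $s$ is among the first $t$ updates, whether its deletion is, and, if $s\in L_t$, whether $s$ is above the gap.
\item[(S3)] Sets $U$ have advice as in (T3). It suffices to answer a query whenever $U$ contains the objects describing the at most two items that border the gap.
\end{enumerate}
This section proves the following.

\begin{lemma}\label{lem:sweep}
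Every sweep problem has a sparse search tree, which can be built from the sweep and the descriptions in polynomial time.
\end{lemma}

\subsection{Drawing the sweep}
Run the sweep while leaving deleted entries in place. Put each new entry anywhere between its live predecessor and successor, and give a wrapping item a second entry when it is inserted. This orders at most $2m$ entries, and we give them heights $1,2,\dots$ in that order.

In the box $[0,2m+1]^2$, draw each entry as a closed horizontal \emph{bar} at its height, running from its insertion time to its deletion time. A wrapping item has one bar starting on the left side of the box and one ending on the right side. The other $2m$ endpoints of bars are called \emph{tips}. Bars have distinct heights, and tips have the distinct $x$-coordinates $1,\dots,2m$. The neighbors of an item are the items first met by going up or down from its tips. We represent a query by a point $q^*$ on the line $x=t+\frac12$, strictly inside its gap.

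A \emph{region} is a simple polygon in the box with axis-parallel sides and integer corners, such that each horizontal side lies on a bar or on the boundary of the box. The \emph{items of a region} are those whose bars contain its horizontal sides, and those having a tip with the $x$-coordinate of one of its vertical sides.

For a region with $O(1)$ sides, the descriptions of its items and $O(1)$ further bits decide whether it contains $q^*$. For each horizontal side, we first use the update tests in (S2) to decide whether its $x$-range contains $t+\frac12$. If so, the side lies on the box or on an item of $L_t$, and we can decide whether it is above $q^*$. The point is in the region exactly when the number of sides above it is odd.

\subsection{Cutting the box}
A \emph{wall} is a vertical segment that starts at a tip. It \emph{crosses} a bar if its relative interior meets the bar.

\begin{lemma}\label{lem:cut}
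There is a binary tree $T$ with at most $8m+1$ nodes, and a region $R_u$ with at most $20$ corners for each node $u$, such that the following hold.
\begin{enumerate}
\item[$(a)$] The root region is the box. Each leaf region is a rectangle whose interior meets no bar.
\item[$(b)$] At an internal node $u$, a simple path, the \emph{cut} of $u$, splits $R_u$ into the regions of the two children. The cut consists of one or two walls from a single tip, and of parts of at most two bars. If there are two such bars, one of them has that tip.
\item[$(c)$] Over all cuts, at most one wall leaves each tip in each direction. Each bar is crossed at most once, and the bars of wrapping items are never crossed.
\end{enumerate}
\end{lemma}

\begin{proof}
We cut recursively, maintaining the following for the current region $R$.

\medskip\noindent{\bf Invariants:}
\begin{enumerate}[topsep=2pt]
\item $R$ has at most $20$ corners.
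\item Each component of the intersection of a bar with the interior of $R$ is either the entire closed bar, which we call \emph{floating}, or a \emph{spike}. A spike has one end, its \emph{foot}, on the boundary of $R$. Its other end is a tip in the interior of $R$.
\item Every reflex corner of $R$ is a tip or the foot of a spike.
\end{enumerate}
These hold for the box, whose spikes come from the wrapping items. There are two cases.

\emph{Case 1: $R$ has no spike and no reflex corner.} Then $R$ is a rectangle. If it has no floating bar, it is a leaf. Otherwise choose a tip of a floating bar, and cut $R$ along the vertical line through it. This cut consists of two walls. Both children are rectangles, and the floating bars that meet the cut turn into spikes.

\emph{Case 2: $R$ has a spike or a reflex corner.} Let $Q$ be the interior of $R$ with the spikes removed. The floating bars are not removed. The set $Q$ is connected and simply connected. Its angles larger than $180^\circ$ occur at the free ends of spikes and at the reflex corners that are not feet. By the invariants, all these points are tips.

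From each such point, draw a candidate wall in each vertical direction that enters $Q$, and extend it until it meets a spike or the boundary of $R$. The candidates have disjoint relative interiors. They leave no angle larger than $180^\circ$, so they divide $Q$ into rectangles. Since $Q$ is simply connected, the rectangles form a tree whose edges are the candidates. A vertical line contains at most one tip, and hence at most two candidates. So this tree has maximum degree at most four.

Let $R$ have $r$ corners. Each of them is a corner of one of the rectangles. This is clear for a convex corner, and at a reflex corner a spike or a candidate cuts off a right angle. Assign each corner to one such rectangle, so that each rectangle has weight at most four.

Take a weighted centroid of the tree. It has at most four branches, each of weight at most $r/2$, and the heaviest has weight at least $(r-4)/4$. Choose the candidate leading to this branch. Each of its two sides has weight at most $3r/4+1$.

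Let the chosen wall run from the tip $p$ to the point $z$. If $p$ is the free end of a spike, extend the wall along that spike to its foot. If $z$ is in the interior of $R$, it lies on a spike, and we extend the wall from $z$ to the foot of that spike. As $p$ and $z$ have different heights, this gives a simple path through the interior of $R$ between two distinct boundary points. This path is the cut. It has at most four vertices, and it splits $R$ into two regions, each containing one of the two parts into which the wall divides $Q$.

We check the invariants for a child. Each of its corners is a vertex of the cut or a corner of $R$ assigned to its side. Hence it has at most $3r/4+5\le20$ corners.

A floating bar crossed by the wall turns into two spikes, one in each child. The spike ending at $p$, if any, becomes part of the boundary. If $z$ lies on a spike, then $z$ is not its free end, because tips have distinct $x$-coordinates. The rest of that spike becomes a spike with foot $z$. All other floating bars and spikes are unchanged. This proves the second invariant.

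At each end of the cut, an angle of at most $270^\circ$ is split into angles of at most $180^\circ$. So a new reflex corner must be a bend of the cut. It is either the tip $p$ or the foot $z$ of the remaining spike. A reflex corner off the cut keeps its spike, if it had one. This proves the third invariant.

It remains to prove (c) and bound the size of $T$. The relative interior of the cut of $u$ is in the interior of $R_u$, and avoids the interiors of the children. Thus different cuts have disjoint relative interiors. In particular, each of the $2m$ tips starts at most one wall in each direction, so there are at most $4m$ internal nodes. Walls cross only floating bars. The nodes at which a bar floats form a path from the root, and this path ends once the bar is crossed. The bars of wrapping items never float.
\end{proof}

\subsection{Sparsity---proof of Lemma~\ref{lem:sweep}}
Take the tree of Lemma~\ref{lem:cut}. A node $u$ lists the objects that describe the items of $R_u$. Its label holds the bits of these descriptions and says how the sides of $R_u$ are obtained from them. The target of a query is the leaf whose region contains $q^*$. This gives (T1). The items bordering the gap contain the top and bottom sides of the target rectangle, so (S3) gives (T3).

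Say that a node \emph{introduces} an item $s$ if its cut runs along a bar of $s$ or has a wall starting at a tip of $s$. A node introduces at most two items. Every item is introduced somewhere, since no bar meets the interior of a leaf region. Choose as the home of each item a node that introduces it. This defines the homes of the objects as well.

To prove (T2), fix a partition of $T$ into $k$ clusters. The regions of their top nodes are the \emph{top regions}. Say that a cluster $C$ \emph{involves} $s$ if $s$ is an item of $R_u$ for some $u\in C$. By (S1), it suffices to prove that there are $O(k)$ pairs $(C,A)$ of the following form:
\begin{equation}\label{eq:pairs}
\text{$C$ involves an item $s$, and $A$ contains the home of $s$ or of a neighbor of $s$.}
\end{equation}
The boundary of $R_u$ lies on the boundary of the top region of $C$ and on cuts of ancestors of $u$ in $C$. So an item involved in $C$ is an item of its top region or is introduced by a node of $C$.

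Call an item \emph{special} if it is an item of some top region, and \emph{ordinary} otherwise. There are at most $20k$ special items.

\paragraph{The arrangement.}
Since $L_0=L_{2m}$, we can glue the left and right sides of the box by an increasing homeomorphism that joins the two bars of each wrapping item. The box becomes a cylinder, on which every item is a connected curve. The \emph{crossing point} of an item is the point where it meets the seam or is crossed by a wall. By Lemma~\ref{lem:cut}(c), an item has at most one crossing point.

A vertical side of a region $R_u$ lies on the seam or in the union of the two walls from one tip. Consequently, an item can meet such a side only at a corner of $R_u$, at one of its own tips, or at its crossing point.

Let $\Arr$ be the union of the boundaries of the top regions and the bars of the special items. As its vertices we take the corners of the top regions, and the tips and crossing points of the special items. By the previous paragraph, horizontal and vertical parts of $\Arr$ meet only at vertices. So $\Arr$ is a graph embedded in the cylinder, with $O(k)$ vertices of degree at most four. It has $O(k)$ open arcs and $O(k)$ faces, and there are $O(k)$ incidences between faces and arcs or vertices.

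The \emph{owner} of a point is the cluster with the deepest top region whose interior contains the point, if there is one. The owner is constant on each arc and each face. If $u\in C$, then every point in the relative interior of the cut of $u$ has owner $C$. Indeed, the regions that contain such a point in their interior are exactly those of $u$ and its ancestors.

\begin{claim}\label{cl:special}
There are $O(k)$ pairs $(C,s)$ such that $s$ is special and $C$ involves $s$.
\end{claim}
\begin{proof}
In at most $20k$ pairs, $s$ is an item of the top region of $C$. In the others, a node of $C$ introduces $s$. For each $s$, at most four nodes do so by a wall. If instead the cut runs along $s$, then $C$ owns an arc of $\Arr$ on $s$, and this arc determines the pair.
\end{proof}

An item has at most four neighbors. So by Claim~\ref{cl:special}, special items $s$ account for $O(k)$ pairs in~\eqref{eq:pairs}.

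\paragraph{Ordinary items.}
Let $s$ be ordinary. It contains no vertex of $\Arr$, since every vertex lies on a special item or on the top or bottom of the box. No vertical part of $\Arr$ has the $x$-coordinate of a tip of $s$, as otherwise $s$ would be special. Hence $s$ can meet $\Arr$ only at its crossing point. It therefore lies in a single face, or meets a single vertical arc once and otherwise lies in the faces beside that arc. Call this face or arc the \emph{type} of $s$. The type of a special item is the item itself. There are $O(k)$ types.

Suppose a node of $C$ introduces the ordinary item $s$. Then $C$ owns a face that meets $s$. If the cut runs along $s$, take a point of this part that is off $\Arr$ and is not an end of the cut. If the cut has a wall from a tip of $s$, take a point of the wall close to that tip.

It follows that in~\eqref{eq:pairs}, the type of an ordinary item $s$ leaves at most two choices for $C$. Likewise, the type of any item leaves at most two choices for the cluster containing its home. The next claim therefore finishes the count.

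\begin{claim}\label{cl:ordinary}
As $s$ ranges over the ordinary items and $s'$ over the neighbors of $s$, only $O(k)$ different pairs of types occur.
\end{claim}
\begin{proof}
There is a vertical \emph{link} from a tip of $s$ to a point $y$ of $s'$, whose relative interior meets no bar. As $s$ is ordinary, no vertical part of $\Arr$ lies on the same vertical line. So the link, apart possibly from $y$, lies in one face $F$. If $s'$ is special, we replace its type by the arc or vertex of $\Arr$ containing $y$. This still determines $s'$.

Each of the two types is now either $F$ itself, or an arc or vertex incident with $F$. Hence there are $O(k)$ pairs in which at least one type is a face.

For the remaining pairs, define the \emph{comb} of an open arc to be its union with all ordinary items of that type. The comb of a vertex is the vertex itself. The $O(k)$ combs are path-connected and pairwise disjoint. Each remaining link joins the combs of its two types. The relative interiors of the links avoid all combs, and they avoid one another because tips have distinct $x$-coordinates.

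Choose in each comb a tree connecting the link endpoints in it, and contract these trees. This draws the graph of linked combs on the cylinder without crossings. The graph is therefore planar, and only $O(k)$ pairs of combs are linked.
\end{proof}

Thus (T2) holds for a suitable constant $c$. There are $O(m)$ cuts, and each is found in polynomial time. This proves Lemma~\ref{lem:sweep}.

\section{Simulation of sparse search trees in the \implicit\ model---proof of Theorem~\ref{thm:simulation}}\label{sec:simulation}
We first balance the tree, then give its clusters addresses, and finally arrange the objects. We may assume that $n$ exceeds a large constant. Otherwise we keep the advice for the whole input in the global bits.

\subsection{A hierarchy of clusters}
Two different clusters in a partition of $T$ are \emph{related} if one uses the other. Put $D=48c$.

\begin{lemma}\label{lem:hierarchy}
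There are partitions $\mathcal{P}_0,\dots,\mathcal{P}_h$ of $T$ into clusters, of sizes $N_0,\dots,N_h$, such that
\begin{enumerate}
\item[$(a)$] $\mathcal{P}_0$ consists of the single nodes, and $\mathcal{P}_h=\{T\}$;
\item[$(b)$] each cluster of $\mathcal{P}_{i+1}$ is the union of one or two clusters of $\mathcal{P}_i$, its \emph{children};
\item[$(c)$] $N_{i+1}\le\frac{39}{40}N_i$, and so $h=O(\lg n)$;
\item[$(d)$] in each partition, a cluster with more than one node is related to at most $2D$ clusters.
\end{enumerate}
\end{lemma}
\begin{proof}
We also maintain that contracting the clusters gives a tree of maximum degree at most three. Suppose there are $k\ge2$ clusters. Call a cluster \emph{heavy} if it is related to more than $D$ others. By (T2), at most $2ck/D=k/24$ clusters are heavy. They touch at most $k/8$ edges of the contracted tree.

At least $k/2$ clusters have degree at most two in this tree, so at least $k/4$ edges touch such a cluster. At least $k/8$ of these edges touch no heavy cluster. Take a maximal matching among them. An edge touches at most four others, so the matching has at least $k/40$ edges. Merge the matched pairs.

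A merged cluster has degree at most $2+3-2=3$ in the contracted tree, and it is related to at most $2D$ clusters. For a cluster that is not merged, the number of related clusters cannot increase.
\end{proof}

We treat clusters at different levels as different, even if they have the same nodes. For $C\in\mathcal{P}_i$, let $\Lambda(C)$ be a list consisting of $C$ and the other clusters of $\mathcal{P}_i$ that $C$ uses. Then $|\Lambda(C)|\le2D+1$. This follows from (T1) if $C$ is a single node, and from Lemma~\ref{lem:hierarchy}(d) otherwise. For $i<h$, the definition also gives
\begin{equation}\label{eq:parent}
A\in\Lambda(C)\quad\Longrightarrow\quad \mathrm{parent}(A)\in\Lambda(\mathrm{parent}(C)).
\end{equation}

An object is \emph{marked at level $i$} if it is listed at the top node of some cluster of $\mathcal{P}_i$. An object marked at one level is marked at all lower levels. The \emph{marks} of $A\in\mathcal{P}_i$ are the objects marked at level $i$ whose homes are in $A$.

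Each cluster has at most $w=c(2D+1)$ marks. A single node is the home of at most $c$ objects. A larger cluster is used by at most $2D+1$ clusters, each of whose top nodes lists at most $c$ objects. Call a mark of $A$ \emph{new} if $A$ has no parent or the object is not a mark of the parent. An object is a new mark of at most one cluster in the whole hierarchy.

\subsection{Addresses with short differences}
Let $\mu_i$ be the least power of two with $\mu_i^2\ge2N_i$. Then $\mu_i^2<8N_i$ and $\mu_h=2$. Since $N_{i+1}\le N_i\le2N_{i+1}$, we have $\mu_i/\mu_{i+1}\in\{1,2\}$.

\begin{lemma}\label{lem:address}
There is an absolute constant $\ell$ for which the following holds. The clusters of each level $i$ can be given distinct addresses in $\{0,\dots,\mu_i-1\}^2$ so that, for $i<h$, each address is obtained from the parent's address by a sequence of $\ell$ maps of Lemma~\ref{lem:gg}, taken modulo $\mu_i$.
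\end{lemma}
\begin{proof}
Choose $\ell$ with $(1+\delta)^\ell\ge2$. Give the cluster at level $h$ the address $(0,0)$, and proceed downwards. Let $X\subseteq\mathcal{P}_i$, and let $Y$ be the set of addresses of the parents of its members. Then $|Y|\ge|X|/2$. As $\mu_{i+1}\le\mu_i$, we may regard $Y$ as a subset of $\mathbb{Z}_{\mu_i}^2$. One of the five maps is the identity, so Lemma~\ref{lem:gg} gives
\[
|\Gamma^\ell(Y)|\ \ge\ \min\{2|Y|,\ \mu_i^2/2\}\ \ge\ |X|.
\]
Hall's theorem now provides distinct addresses for all of $\mathcal{P}_i$.
\end{proof}

\subsection{Arranging the array}
We keep only the levels $b,\dots,h$, for a constant $b$ chosen below. For $C\in\mathcal{P}_b$, let $U(C)$ be the set of objects with homes in the clusters of $\Lambda(C)$. It contains every object listed at a node of $C$, and $|U(C)|\le w2^b$.

Clusters of a single node contribute at most $w$ objects to each $U(C)$. Any other cluster occurs in at most $2D+1$ of the lists $\Lambda(C)$. Hence
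\[
\sum_{C\in\mathcal{P}_b}|U(C)|\ \le\ wcn+(2D+1)n .
\]
The advice strings of the sets $U(C)$ therefore have total length at most $Kn$, where $K$ depends on $c$ but \emph{not on $b$}. Fix a constant $g$ with $\lfloor\lg(g!)\rfloor\ge4(K+1)g$.

\paragraph{Positions of the objects.}
Reserve a \emph{slot} of $w+g$ cells for every possible address at every kept level. Put the slots at the start of the array, by decreasing level and in row-major order within a level. Their number is
\[
S=\sum_{i=b}^{h}\mu_i^2\ \le\ 320\,c\,(39/40)^b\,n .
\]
Store the new marks of each cluster at the front of its slot.

Next, for each $A\in\mathcal{P}_b$, consider the objects with homes in $A$ that are not marked at level $b$. Put fewer than $g$ of them in the slot of $A$, after its new marks, so that the number remaining is a multiple of $g$. Call the remaining objects \emph{loose}. List all loose objects cluster by cluster, in slot order. Write them from left to right into the cells that are still empty, including those inside slots. Every slot receives at least one loose object.

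\paragraph{The encoded bits.}
Every slot has a \emph{record} of one fixed length, which gives the number of its cells that hold objects other than loose ones. If the slot belongs to a cluster $C$ at level $i$, the record also gives the following.
\begin{enumerate}
\item If $i>b$: the ratio $\mu_{i-1}/\mu_i$, and the sequence of maps leading to the address of each child. The child containing the top node of $C$ comes first.
\item For each mark of $C$: its position in the slot if it is new, and otherwise its index among the marks of the parent.
\item If $i<h$, for each $A\in\Lambda(C)$: the index of the parent of $A$ in $\Lambda(\mathrm{parent}(C))$, and which child $A$ is. This is possible by~\eqref{eq:parent}.
\item The label of the top node of $C$, and the objects listed there. Each of these is a mark of some $A\in\Lambda(C)$. It is specified by the index of $A$ and its index among the marks of $A$.
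\item If $i=b$: the number of loose objects of $C$, and the length of the advice of $U(C)$.
\end{enumerate}
With $c$ and $g$ fixed, a record has $O(b+1)$ bits.

Concatenate the advice strings in slot order. Divide the slots of level $b$ into groups of $\lceil\lg n\rceil$ consecutive slots. For each group, a \emph{directory} gives the array position of its first loose object, if any, and the position at which its advice begins. The directory has $O(S+\lg n)$ bits.

The bound on $S/n$ decreases exponentially in $b$. So we can fix $b$ such that, for all large $n$, the slots occupy at most $n/2$ cells, and the records and the directory take at most $n$ bits. With the advice, we have at most $(K+1)n$ bits to store.

Counting from the right end of the array, form $\lfloor n/(2g)\rfloor\ge n/(4g)$ blocks of $g$ cells. These lie beyond the slots. Since each cluster has a multiple of $g$ loose objects, each block holds loose objects of a single cluster. We never need the order of a cluster's loose objects, only their set. So we may permute each block to encode $\lfloor\lg(g!)\rfloor$ bits relative to lexicographic order. By the choice of $g$, the blocks hold at least $(K+1)n$ bits. Any one bit is read in $O(1)$ time by comparing the objects of one block. The global bits say where the records, the directory and the advice begin.

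\subsection{Answering a query}
We descend from level $h$ to level $b$. Let $C$ be the cluster of the current level that contains the target.

\medskip\noindent{\bf Invariants:} At level $i$ we know
\begin{enumerate}[topsep=2pt]
\item the value $\mu_i$ and the index of the first slot of level $i$;
\item the address of every cluster in $\Lambda(C)$, and the array positions of all its marks.
\end{enumerate}
This takes $O(1)$ words. At level $h$, it is read from the first record.

Suppose $i>b$. The record of $C$ gives $\mu_{i-1}$ and the addresses of the children of $C$. The slots of level $i-1$ start $\mu_i^2$ slots after those of level $i$. Let $C'$ be a child of $C$. Its record identifies each $A\in\Lambda(C')$ as a child of a member of $\Lambda(C)$. The record of that member gives the address of $A$. The record of $A$ then gives the positions of its marks, since each is in the slot of $A$ or is a mark of the parent. Thus in $O(1)$ time we obtain the information in the invariants for each child $C'$.

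If there is only one child, we continue with it. Otherwise let $u$ be the top node of the second child. That child consists of exactly those nodes of $C$ that are in the subtree of $u$. We know the label of $u$ and the positions of its objects. By (T1), we decide in $O(1)$ time which child contains the target. Hence we reach level $b$ in $O(\lg n)$ time.

It remains to find $U(C)$ and its advice. For each $A\in\Lambda(C)$, we already know the positions of its marks and of the other objects placed in its slot. To find its loose objects, we read the directory entry of its group and add up the loose counts of the earlier slots in that group. Starting at the position in the directory, we scan to the right and skip that many loose objects. Inside the slots, the records tell us which cells are loose.

We skip $O(\lg n)$ loose objects, and every slot contains one. So the scan takes $O(\lg n)$ time. The advice of $U(C)$ is found by adding up advice lengths in the same way. Finally, $U(C)$ has constant size and contains the objects listed at the target. By (T3), we answer the query in $O(1)$ further time.

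The query takes $O(\lg n)$ time and $O(1)$ words. The preprocessing consists of greedy merging, one bipartite matching per level, computing advice for sets of constant size, and writing the array. This takes polynomial time, and Theorem~\ref{thm:simulation} follows.

\section{Point location in the \implicit\ model---proof of Theorems~\ref{thm:location} and~\ref{thm:segments}}\label{sec:location}
By Lemma~\ref{lem:sweep} and Theorem~\ref{thm:simulation}, it suffices to show that both problems are sweep problems. For Theorem~\ref{thm:segments}, let $G$ be the plane graph formed by the segments. We use the same sweep in both cases, with the vertices and edges of $G$ as items.

Start with the empty list, and visit the vertices in lexicographic order. At a vertex $a$, do the following.
\begin{enumerate}
\item Insert $a$ directly above the edges that pass strictly below it.
\item Delete the edges ending at $a$, from bottom to top.
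\item Insert the edges starting at $a$, from top to bottom, each directly above $a$.
\item Delete $a$.
\end{enumerate}
Between two vertices, the list holds the edges crossing the sweep line in their vertical order. Both endpoints of an edge are neighbors of that edge. Also, a vertex that is not isolated has an incident edge as a neighbor, namely its lowest incoming edge or its lowest outgoing edge.

For Theorem~\ref{thm:location}, a vertex is described by itself, and an edge by its two endpoints. For Theorem~\ref{thm:segments}, an edge is described by itself. A vertex is then described by an incident edge that is its neighbor, and one bit selecting the endpoint. In both cases (S1) holds.

For a query point $q$, let $t$ count all updates at vertices lexicographically smaller than $q$, together with the insertion of $q$ if $q$ is a vertex. One lexicographic comparison decides whether a given update is among these. The gap lies above exactly those items of $L_t$ that are strictly below $q$. For an edge, this is an orientation test. The only vertex that can be in $L_t$ is $q$, which is above the gap. This gives (S2). The answer to the query consists of items bordering the gap.

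For Theorem~\ref{thm:segments}, property (S3) needs no advice, since we can locate $q$ among the segments of $U$ by examining all of them. This proves Theorem~\ref{thm:segments}.

For Theorem~\ref{thm:location}, the advice must supply the edges. Number the points of $U$ lexicographically, and enumerate all plane graphs on them in the order of their adjacency matrices. The advice is the index of the induced subgraph $G[U]$ in this enumeration, followed by the bits attached to its at most $3|U|$ edges. It has $O(|U|)$ bits by Lemma~\ref{lem:acns}.

Given $U$ and the advice, we repeat the enumeration and locate $q$ in $G[U]$. The cost is bounded by a function of $|U|$. If $U$ contains the descriptions of the items bordering the gap, these items belong to $G[U]$, so the answer is correct for $G$. This gives (S3) and proves part (a).

For parts (b) and (c), attach to each edge a bit saying whether the points just below it are inside the triangulated area or the polygon. A point $q$ off the graph is inside exactly when there is an edge directly above it and this bit is set. If $q$ is in the interior of a triangle, the edges directly above and below it are two different sides of that triangle. Their endpoints are its three corners. This finishes the proof of Theorem~\ref{thm:location}.

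\section{Extreme points in the \implicit\ model---proof of Theorem~\ref{thm:extreme}}\label{sec:extreme}
Move the points that are not vertices of the convex hull to the end of the array, and record their number in the global bits. If the hull has dimension at most two, we store its vertices in cyclic order and use binary search on the directions of its edges. So assume that it has dimension three.

The \emph{normal cell} of a hull vertex $p$ is the set of unit vectors $d$ for which $p$ maximizes $d\cdot p$. These cells subdivide the sphere. Each is a convex spherical polygon contained in an open hemisphere. Its corners are the outer normals of the facets containing $p$.

\paragraph{The sweep.}
Choose an axis $z=(1,j,j^2)$ outside every plane spanned by two nonparallel facet normals. Then choose $z'=(1,j',j'^2)$ outside every plane spanned by $z$ and a facet normal. A plane through the origin contains at most two vectors of this form. So integers $j,j'=O(n^2)$ suffice, and we keep them in the global bits. We measure longitude around $z$ in $[0,2\pi)$, starting from the meridian through $z'$.

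With these choices, no side of a normal cell lies along a meridian, no meridian contains two corners, and the starting meridian contains none. The two poles lie in the interiors of two different normal cells. We call the corresponding hull vertices \emph{polar}, and keep them at two fixed array positions. The other hull vertices are both the objects and the items.

The cone over a nonpolar cell contains no line, and contains neither $z$ nor $-z$. Its projection along $z$ therefore contains no line. So the longitudes of the cell of $p$ form an arc shorter than $\pi$, which starts at a corner $u(p)$ and ends at a corner $v(p)$. Call the shorter great-circle arc from $u(p)$ to $v(p)$ the \emph{spine} of $p$. It lies in the cell, and it meets every meridian that meets the cell.

Rotate a meridian once around the axis, and list the nonpolar cells it meets from south to north. The two polar cells act as sentinels at the ends of the list. When the meridian reaches a corner $v$, the cell just south of $v$ and the cell just north of $v$ continue past it. Every other cell at $v$ ends or starts there, and lies between these two. We delete the cells that end and then insert those that start, one at a time. This is a sweep, in which the cells on the starting meridian wrap.

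At each of these updates, the updated cell and the two cells next to it, counting sentinels, all contain $v$. They belong to three different vertices of the facet with normal $v$. These vertices are not collinear, so together with a sign bit they determine a positive multiple of $v$ by a cross product. Hence the directions $u(p)$ and $v(p)$ are determined by $p$, its neighbors, the two polar vertices and $O(1)$ bits. As the polar vertices are always accessible, (S1) holds.

\paragraph{The query.}
If $d$ is parallel to $z$, the answer is a polar vertex. Otherwise, let $t$ count the updates whose longitude is at most that of $d$. Two longitudes are compared with $O(1)$ sign tests on the projections along $z$.

The cells of $L_t$ and the polar cells cover the meridian of $d$ by consecutive closed intervals. If the meridian contains a corner, some intervals may be single points. The spines meet the meridian in the same order, with possible ties. Put an item $p$ above the gap if its spine meets the meridian at $d$ or north of it. This is decided by the sign of $\det(u(p),v(p),d)$, so (S2) holds.

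The direction $d$ lies between the spines of the two items bordering the gap, where a pole takes the place of a missing item. This part of the meridian is covered by the two corresponding cells. Hence an extreme point is found among the bordering items and the polar vertices. For (S3), it therefore suffices to maximize $d\cdot p$ over $U$ and the polar vertices, with no advice. Lemma~\ref{lem:sweep} and Theorem~\ref{thm:simulation} now give Theorem~\ref{thm:extreme}.

\section{Concluding remarks}
We have shown that the order of the input suffices for optimal point location in the plane and for optimal extreme point queries in three dimensions. The bounds are deterministic and hold for every query. They need no assumption on the shapes of the faces, the degrees of the vertices or the precision of the coordinates.

Several questions remain. Our constants are very large, mainly because of the blocks that encode the advice, and the structure is not practical as it stands. We have not optimized the preprocessing or made it in-place. For a subdivision with arbitrary nonconvex faces we report bounding edges, and we do not know how to produce a canonical name for the face within the same bounds. Finally, Theorem~\ref{thm:simulation} uses no geometry, and it would be interesting to know which other search problems have sparse search trees.

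\end{document}
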